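\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title[Localization sets of vertex-reinforced random walks]{Localization sets of vertex-reinforced random walks with nearly linear weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns vertex-reinforced random walks on $\Z$ whose weights are sub-linear and regularly varying with index one. We prove two conjectures of Basdevant, Schapira and Singh. First, when the walk localizes, the number of sites visited infinitely often lies almost surely between $2i_-+1$ and $2i_++1$, where $i_\pm$ are explicit indices of the weight. These bounds were known to hold with positive probability. Second, when the walk does not localize, it is recurrent and yet spends asymptotically all of its time on three sites. In both regimes the occupation frequencies converge to $(\frac14,\frac12,\frac14)$. Along the way we show that for every non-decreasing weight the walk either localizes almost surely or is almost surely recurrent.
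\end{abstract}

\maketitle

\section{Introduction}

A vertex-reinforced random walk (VRRW), introduced in \cite{Pem}, is a self-interacting walk which prefers the neighbors it has visited most often. To define it on $\Z$, fix a non-decreasing \emph{weight} $w:\{0,1,2,\dots\}\to(0,\infty)$. Let $X_0=0$, let $\cF_n=\sigma(X_0,\dots,X_n)$, and let $Z_x(n)=\#\{0\le k\le n:X_k=x\}$. On the event $\{X_n=x\}$,
\[
 \P(X_{n+1}=x\pm1\mid\cF_n)=p_x^\pm(n):=\frac{w(Z_{x\pm1}(n))}{w(Z_{x-1}(n))+w(Z_{x+1}(n))}.
\]
Denote by $R$ the set of sites visited infinitely often. The walk \emph{localizes} if its range is finite, and is \emph{recurrent} if $R=\Z$. Its behavior depends on how $w$ compares with a linear function.
\begin{itemize}
\item For $w(k)=k+1$ the walk localizes \cite{PV}, and $|R|=5$ almost surely \cite{Tar04,Tar11}.
\item For super-linear weights, localization on two or on four sites can occur \cite{Vol,BSS4}.
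\item For weights of order $k^\alpha$ with $\alpha<1$ the walk does not localize \cite{Vol}. Recurrence for $\alpha<1/2$ was proved in \cite{CK,Sin}, following the zero-one law of \cite{Sch12}.
\end{itemize}
We study the regime between the first and third items, under the hypothesis introduced by Basdevant, Schapira and Singh \cite{BSS}.

\begin{asm}\label{asm}
The weight is non-decreasing and $w(k)=k/\ell(k)$, where $\ell$ is slowly varying, eventually non-decreasing, and tends to infinity.
\end{asm}

Extend $w$ to $[0,\infty)$ by linear interpolation, and put $g=1/w$, $W(z)=\int_0^zg$ and $f=w\circ W^{-1}$. For $\eta\in(0,1)$ define
\[
 \gamma_{\eta,1}(t)=\eta t,\qquad \gamma_{\eta,j+1}(t)=\int_0^t\frac{f(\gamma_{\eta,j}(u))}{f(u)}\,du,\qquad
 i_\eta=\inf\{j\ge2:\gamma_{\eta,j}\text{ is bounded}\}.
\]
The index $i_\eta\in\{2,3,\dots,\infty\}$ is non-decreasing in $\eta$. Let $i_-$ and $i_+$ be its left and right limits at $\eta=1/2$.

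\begin{thm}[\cite{BSS}]\label{thm:BSS}
Let Assumption \ref{asm} hold. Either $i_-=i_+=\infty$ and the walk almost surely does not localize, or $i_-\le i_+\le i_-+1<\infty$ and it localizes almost surely. In the second case $|R|>i_-+1$ almost surely, and $\P(2i_-+1\le|R|\le2i_++1)>0$.
\end{thm}

Two conjectures are stated in the introduction of \cite{BSS}. The first is that the last probability equals one. The second concerns non-localizing weights such as $w(k)\sim k\exp(-\log k/\log\log k)$. It asserts that the walk is recurrent but spends asymptotically all of its time on three sites. Further partial results on the five-site regime were obtained in \cite{Sch19}.

\subsection{Main results: the profile and the size of the localization set}
Both conjectures follow from our first theorem.

\begin{thm}[Nearly linear weights]\label{thm:main}
Let Assumption \ref{asm} hold. Almost surely there is a site $x_*$ such that
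\[
 \lim_{n\to\infty}\frac1n\bigl(Z_{x_*-1}(n),Z_{x_*}(n),Z_{x_*+1}(n)\bigr)=\Bigl(\frac14,\frac12,\frac14\Bigr),
\]
and $R=\{x\in\Z:-r_-\le x-x_*\le r_+\}$ for some $r_-,r_+$ with $i_-\le r_\pm\le i_+$. In particular, if $i_\pm<\infty$ then $2i_-+1\le|R|\le2i_++1$ almost surely, and if $i_\pm=\infty$ then the walk is almost surely recurrent.
\end{thm}

\begin{rem}
Suppose that $w(k)=k\exp(-(\log k)^\alpha)$ for large $k$, where $\frac{m-1}m<\alpha<\frac m{m+1}$ for an integer $m\ge1$. It is shown in \cite{BSS} that $i_\pm=m+1$. Hence $|R|=2m+3$ almost surely, and every odd number from $5$ on is the almost sure size of the localization set for some weight.
\end{rem}

The proof uses the following dichotomy, which needs no regularity of $w$.

\begin{thm}[General weights]\label{thm:dich}
For every non-decreasing weight, either the walk localizes almost surely or it is almost surely recurrent.
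\end{thm}

Thus every criterion for non-localization, such as that of \cite{Vol}, is a criterion for recurrence.

\subsection{Overview of ideas and structure of the paper}
We use a recursion applied to excited random walks by Kosygina and Peterson \cite{KP}, which has its roots in the Ray--Knight method of T\'oth \cite{Toth}. The walk is stopped at the $m$-th visit to a site, and its directed edge local times are read from that site outwards as a branching-like process. A functional of the walk is also split into a martingale and an accumulated drift, and the drift is summed in space rather than in time; a similar splitting appears in \cite{KP}.

For VRRW the branching-like processes are not Markov chains, but we show that they are monotone in the driving noise and in the starting point. For the splitting we weight each step by the current resistance of the edge crossed. The drift accumulated at an edge is then an alternating sum, bounded by its first term.

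Several other tools come from earlier work. The exponential clocks, their monotonicity for a fixed starting point, the martingales $Y^\pm_y-T_y$ below, and the idea of excluding an unstable configuration by changing one clock are due to Tarr\`es \cite{Tar04,Tar11}; see also \cite{BSS4,BSS}. Resistance martingales appear in \cite{Dav,CK,Sin}. Our comparison of hitting times is close to \cite{HS}, and its combination with ergodicity is in the spirit of \cite{ABO}. A form of Lemma \ref{lem:small} for the balanced profile, and the role of the functions $\gamma_{\eta,j}$, are in \cite{BSS}.

Section \ref{sec:BLP} contains the comparison and the proof of Theorem \ref{thm:dich}. Section \ref{sec:prelim} collects preliminary estimates. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. The main work there is to exclude two competitors of the three-site profile: separate groups of sites which share the time, and a pair of adjacent sites which takes all of it. Section \ref{sec:crit} discusses the case $i_-\neq i_+$.

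\section{Related branching-like recursions}\label{sec:BLP}

In this section $w$ is any non-decreasing weight, and the walk may start at any $s\in\Z$.

\subsection{Construction of the walk}
Let $\cE_z(n)$ and $\cD_z(n)$ count the steps $z\to z+1$ and $z\to z-1$ among the first $n$ steps. Then
\begin{equation}\label{flow}
 \cE_z(n)-\cD_{z+1}(n)=\ind{X_n>z}-\ind{s>z}.
\end{equation}
Let $S_z(m)$ be the number of right steps from $z$ before the $m$-th left step from $z$. Let $F_z(m)$ be the number of left steps from $z$ before the $m$-th right step from $z$. These are defined when the $m$-th step in question occurs, and $S_z(0)=F_z(0)=0$. The last step from any other site points towards the current position, so
\begin{equation}\label{BLP}
\begin{aligned}
 \cE_{z+1}(n)&=S_{z+1}\bigl(\cE_z(n)+\ind{s>z}\bigr)&&\text{if }X_n\le z,\\
 \cD_{z-1}(n)&=F_{z-1}\bigl(\cD_z(n)+\ind{s<z}\bigr)&&\text{if }X_n\ge z.
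\end{aligned}
\end{equation}
These are the branching-like recursions of \cite{KP}.

Let $A_i^+(z)$ be the value of $Z_{z+1}(n)$ at any time with $X_n=z$ and $\cE_z(n)=i-1$. Let $A_i^-(z)$ be the value of $Z_{z-1}(n)$ at any time with $X_n=z$ and $\cD_z(n)=i-1$. The choice of the time is immaterial:
\begin{equation}\label{A}
\begin{aligned}
 A_i^+(z)&=m+S_{z+1}(m)&&\text{with }m=i-1+\ind{s>z},\\
 A_i^-(z)&=m+F_{z-1}(m)&&\text{with }m=i-1+\ind{s<z}.
\end{aligned}
\end{equation}
Take independent mean one exponential variables $\xi_i^\pm(z)$, $i\ge1$, $z\in\Z$, called \emph{clocks}, and put
\[
 t_i^\pm(z)=\sum_{r\le i}\xi_r^\pm(z)\,g(A_r^\pm(z)).
\]
A walk at $z$ which has made $i-1$ right steps and $j-1$ left steps from $z$ steps to the right if $t_i^+(z)<t_j^-(z)$, and to the left otherwise. By lack of memory, the two residual times are conditionally independent exponential variables with rates $w(Z_{z\pm1}(n))$. The resulting walk $X^s$ is therefore a VRRW started at $s$. This is the construction of \cite{Tar11}.

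\subsection{Comparison of two walks}
Let $X$ be built from $(s,\xi)$ and $X'$ from $(s',\xi')$, where $s\le s'$, $\xi'^+\le\xi^+$ and $\xi'^-\ge\xi^-$ coordinatewise. Primed quantities always refer to $X'$.

\begin{lem}\label{lem:order}
There are no $z,n,n'$ with $\cE_z(n)>\cE'_z(n')$ and $\cD_z(n)<\cD'_z(n')$.
\end{lem}

\begin{proof}
Take such a triple with $n+n'$ minimal. By minimality, at times $n-1$ and $n'-1$ both walks are at $z$, with the same numbers $i-1$ of right steps and $j-1$ of left steps made from $z$. Moreover $X$ steps right and $X'$ steps left, so $t_i^+(z)<t_j^-(z)$ and $t_i'^+(z)\ge t_j'^-(z)$. Hence $A_r^+(z)>A_r'^+(z)$ for some $r\le i$, or $A_r^-(z)<A_r'^-(z)$ for some $r\le j$.

In the first case let $k<n$ and $k'<n'$ be times at which these two values are read. By \eqref{flow}, $\cD_{z+1}(k)\le\cD'_{z+1}(k')$, and so $\cE_{z+1}(k)>\cE'_{z+1}(k')$. Thus $X$ has visited $z+1$, and its last step from there was to the left. If this step was taken at time $k''<k$, then $(z+1,k'',k')$ is a smaller triple, a contradiction. The second case follows by exchanging left with right and $X$ with $X'$.
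\end{proof}

\begin{cor}\label{cor:order}
\begin{enumerate}
\item Wherever both sides are defined, $S_z\le S_z'$, $F_z\ge F'_z$, $A_i^+\le A_i'^+$ and $A_i^-\ge A_i'^-$.
\item Let $s=s'$ and $X_n=X'_{n'}=y$. If $\cD_y(n)\ge\cD'_y(n')$, then every directed edge to the left of $y$ has been crossed at least as often by $X$ as by $X'$. If $\cE_y(n)\le\cE_y'(n')$, the reverse holds to the right of $y$. Both hypotheses are satisfied when $Z_y(n)=Z'_y(n')$.
\item If $X$ hits a site $b>s'$, then so does $X'$.
\end{enumerate}
\end{cor}

\begin{proof}
To obtain $S_z(m)\le S'_z(m)$, apply Lemma \ref{lem:order} just before the $m$-th left step of $X$ from $z$ and just after that of $X'$. The inequality for $F_z$ is symmetric, and the rest of (1) follows from \eqref{A}. Part (2) follows from (1) by iterating \eqref{BLP}; its last assertion is Lemma \ref{lem:order}.

For (3), let $X$ first hit $b$ at time $n$. Let $n'$ be any time before $X'$ hits $b$, and put $v=X'_{n'}$. We claim that $\cE'_z(n')<\cE_z(n)$ for $v\le z<b$. This is clear for $z=b-1$. If it holds at $z>v$, then $\cD'_z(n')\le\cD_z(n)$ by Lemma \ref{lem:order}. Since $s\le s'$, \eqref{flow} gives
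\[
 \cE'_{z-1}(n')=\cD'_z(n')-\ind{s'\ge z}<\cD_z(n)+\ind{s<z}=\cE_{z-1}(n).
\]
This proves the claim. At $z=v$ it yields, with Lemma \ref{lem:order}, $Z'_v(n')\le\cE_v(n)+\cD_v(n)$. The map $n'\mapsto(v,Z'_v(n'))$ is injective, and we have shown that it takes at most $n$ values. So $X'$ hits $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
Build all the walks $X^y$ from the same clocks. Suppose that $\P(\sup_nX_n^0<r)>0$ for some $r\ge1$. The indicators of the events $\{\sup_nX^y_n<y+r\}$, $y\in\Z$, form a stationary ergodic sequence, so almost surely one of these events with $y\ge0$ occurs. By Corollary \ref{cor:order}(3), $X^0$ then never hits $y+r$. Hence $\P(\sup_nX_n<\infty)\in\{0,1\}$, and by symmetry $\P(\inf_nX_n>-\infty)$ has the same value. The value one gives localization and the value zero gives recurrence.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

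From now on Assumption \ref{asm} holds. We put
\[
 U_y=W(Z_y),\qquad a_y=\ell(Z_y),\qquad N_y=\cE_y+\cD_{y+1},
\]
and often omit the time. The symbol $O(1)$ denotes a process which is almost surely bounded in time. Every statement has a mirror image, obtained by exchanging left and right, which we use without restating it.

\subsection{The weight function}
We need five facts.
\begin{itemize}
\item[(W1)] For each $\e>0$ there is a $C$ such that, for $1\le z'\le z$,
\[
 C^{-1}(z/z')^{1-\e}\le w(z)/w(z')\le C(z/z')^{1+\e},\qquad W(z)\le C(z/z')^\e W(z').
\]
Also $\sum_{j\ge z}g(j)^2\le Czg(z)^2$.
\item[(W2)] For fixed $K\neq1$, $W(Kz)-W(z)\sim\ell(z)\log K$, and $\ell(z)=o(W(z))$. Hence if $t\to\infty$ and $t'\le(1-\e)t$, then $W^{-1}(t')=o(W^{-1}(t))$ and $f(t')=o(f(t))$.
\item[(W3)] For large $z$ and $0\le z'\le z$, $\ w(z')/w(z)\le C\exp\{-(W(z)-W(z'))/(2\ell(z))\}$.
\item[(W4)] If $z\to\infty$ and $W(z')\sim W(z)$, then $\log z'\sim\log z$.
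\item[(W5)] Given $K,c>0$, we have $K\ell(z)\le2K\ell(z')+c(W(z)-W(z'))$ for all large $z'\le z$.
\end{itemize}
The first two are standard \cite[Section 1.5]{BGT}. Monotonicity of $\ell$ gives $W(z)-W(z')\le\ell(z)\log(z/z')$ for large $z$ and $1\le z'\le z$, which with (W1) proves (W3). It also makes $u\mapsto W(e^u)$ eventually convex, which proves (W4). In (W5), the first term on the right suffices if $z\le e^{2K/c}z'$, and the second suffices otherwise, by (W2).

\subsection{Martingales and accumulated drift}
Define
\begin{gather*}
 T_y(n)=\sum_{k<n}\frac{\ind{X_k=y}}{w(Z_{y-1}(k))+w(Z_{y+1}(k))},\qquad
 I_y^\pm(n)=\sum_{k<n}\ind{X_k=y}\,p_y^\pm(k)\,g(Z_y(k)),\\
 Y^\pm_y(n)=\sum_{k<n}\ind{X_k=y,\,X_{k+1}=y\pm1}\,g(Z_{y\pm1}(k)).
\end{gather*}

\begin{lem}\label{lem:mart}
For every $y$,
\begin{equation}\label{basic}
 Y_y^\pm=T_y+O(1),\qquad T_{y\pm1}=I_y^\pm+O(1),\qquad U_y=T_{y-1}+T_{y+1}+O(1).
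\end{equation}
Each error process $e$ here satisfies $\E[\sup_{n\ge m}|e(n)-e(m)|^2\mid\cF_m]\le C$, where $C$ depends only on $w$.
\end{lem}

\begin{proof}
The compensator of $Y_y^\pm$ is $T_y$, and the squares of the increments of $Y_y^\pm$ add up to at most $\sum_jg(j)^2<\infty$. Doob's inequality gives the first relation. In the same way, the sum of $g(Z_y)$ over the steps $y\to y\pm1$ equals $I_y^\pm+O(1)$. The sum of $g(Z_y)$ over the reverse steps is $Y^\mp_{y\pm1}$. The two kinds of steps alternate and $g(Z_y)$ is non-increasing, so these sums differ by at most $g(0)$. This gives the second relation. The third follows because $|I_y^++I_y^--U_y|\le2g(0)$.
\end{proof}

We will often use the consequence
\begin{equation}\label{diff}
 U_{y+1}-U_{y-1}=T_{y+2}-T_{y-2}+O(1).
\end{equation}

\begin{lem}\label{lem:small}
Let $K,c>0$. Suppose that $Z_{y+1}(m)$ exceeds a constant depending on $w$, and that
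\[
 U_{y+1}(k)-U_{y-1}(k)\ge Ka_{y+1}(k)+c\,(U_{y+1}(k)-U_{y+1}(m)),\qquad m\le k<n.
\]
Then $T_{y-1}(n)-T_{y-1}(m)\le Cc^{-1}e^{-K/2}a_{y+1}(n)+O(1)$. Here $C$ depends only on $w$, and the last term is at most $C$ times one plus the oscillation after time $m$ of the errors in \eqref{basic}.
\end{lem}

\begin{proof}
By (W3), $p_y^-(k)\le h(k)p_y^+(k)$, where
\[
 h(k)=Ce^{-K/2}\exp\Bigl\{-\frac{c\,(U_{y+1}(k)-U_{y+1}(m))}{2a_{y+1}(n)}\Bigr\}
\]
is non-increasing. By \eqref{basic} and summation by parts, the increment of $T_{y-1}$ is at most
\[
 \sum_{m\le k<n}h(k)\,(T_{y+1}(k+1)-T_{y+1}(k))+O(1).
\]
Since $Z_{y+1}\le Z_y+Z_{y+2}+1$, we have $T_{y+1}(k+1)-T_{y+1}(k)\le C\ind{X_k=y+1}g(Z_{y+1}(k))$. Comparing the sum with an integral in the variable $U_{y+1}$ finishes the proof.
\end{proof}

Next we weight each step by the resistance of the edge crossed. Put
\[
 \Sigma_y^\pm(n)=\sum_{k\ge n}\ind{X_k=y,\,X_{k+1}=y\pm1}\,g(Z_y(k))\,g(Z_{y\pm1}(k)).
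\]
These series converge by (W1). The terms of $\Sigma_y^+-\Sigma_y^-$ are martingale differences. Crossings of an edge alternate in direction and its resistance decreases, so
\begin{equation}\label{alt}
 |\Sigma_y^+(n)-\Sigma^-_{y+1}(n)|\le g(Z_y(n))\,g(Z_{y+1}(n)),\qquad \Sigma_y^+(n)\le\Sigma_{y+1}^-(n)\ \text{ if }X_n>y.
\end{equation}

\begin{lem}\label{lem:screen}
Almost surely, for all $x,x'\in\Z$: if $N_x\to\infty$ and $Z_x+Z_{x+1}=O(N_x)$, then $N_{x'}=O(N_x)$.
\end{lem}

\begin{proof}
By symmetry assume $x'>x$. Let $G$ be the event that $N_x\to\infty$ and $Z_x+Z_{x+1}\le B(N_x+1)$ at all times. Let $\tau$ be the first time at which the walk is at $x'+1$ and $N_{x'}\ge K(N_x+1)$. On $\{\tau<\infty\}$ put $z=N_x(\tau)+1$. For $y\le x'$, \eqref{alt} gives
\[
 \E[\Sigma_y^-(\tau)\mid\cF_\tau]=\E[\Sigma_y^+(\tau)\mid\cF_\tau]\le\E[\Sigma_{y+1}^-(\tau)\mid\cF_\tau].
\]
Both endpoints of the edge $\{x',x'+1\}$ have local time at least $N_{x'}/2$. So by (W1),
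\[
 \E[\Sigma_{x+1}^-(\tau)\mid\cF_\tau]\le\sum_{j\ge\lfloor Kz/2\rfloor}g(j)^2\le CK^{-1/2}zg(z)^2 .
\]
On $G$, the next $z$ steps $x+1\to x$ contribute at least $zg(4Bz)^2\ge c_Bzg(z)^2$ to $\Sigma^-_{x+1}(\tau)$. Thus $\P(G,\tau<\infty)\le C_BK^{-1/2}$. Let $K\to\infty$, and then take the union over $B$.
\end{proof}

\subsection{Control of distant sites}

\begin{prop}\label{prop:tail}
Almost surely there is a $K$ such that $Z_{\pm(y+1)}(n)\le Z_{\pm y}(n)/10$ for all $y\ge K$ and $n\ge0$.
\end{prop}

\begin{proof}
We first show that the statement holds with $K=1$ with positive probability. Let $\theta_y$ be the least $\theta\ge1$ such that $i/\theta\le\xi_1^\pm(y)+\dots+\xi_i^\pm(y)\le\theta i$ for all $i$ and both signs. A union bound gives $\P(\theta_y>t)\le C/t$. Take the inequality $t_i^+(y)<t_j^-(y)$ at the last right step from $y$ before time $n$. Summing by parts on both sides, we get
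\begin{equation}\label{theta}
 Y_y^+(n)\le\theta_y^2\sum_{k<n}\ind{X_k=y}\,g(Z_{y-1}(k)).
\end{equation}

Condition on the event that the first $m=4M$ steps repeat the cycle $0,1,0,-1$. This event is independent of the clocks at sites $|y|\ge2$. There is a $\Theta$, not depending on $M$, such that the following holds with conditional probability at least $1/2$: $\theta_y\le\Theta y^2$ for all $|y|\ge2$, and the errors in \eqref{basic} for $|y|\le3$ oscillate by at most $\Theta$ after time $m$. Work on this event. Take $\e\le1/10$ small, then $M$ large, and put $\eta_y=\e^{2^{y-1}}$. We prove by induction on $n\ge m$ that
\begin{equation}\label{boot}
 1/2\le Z_1/Z_{-1}\le2,\qquad Z_{\pm(y+1)}\le\eta_yZ_{\pm y}\quad(y\ge1).
\end{equation}
This is true at time $m$. Assume it on $[m,n)$.

Let $y\ge2$. At the $i$-th visit to $y$ before time $n$ we have $g(Z_{y-1})\le g(i/\eta_{y-1})\le C\eta_{y-1}^{1/2}g(i)$, and similarly at $y+2$. By \eqref{theta}, at time $n$,
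\[
 W(Z_{y+1})\le Y_y^++Y^-_{y+2}\le C\theta_y^2\,\eta_{y-1}^{1/2}\,W(Z_y).
\]
If $Z_{y+1}>\eta_yZ_y$, then (W1) gives $W(Z_y)\le C\eta_y^{-1/8}W(Z_{y+1})$. It follows that $1\le C\Theta^2y^4\eta_{y-1}^{1/4}$, which is false for small $\e$.

Next, the walk has used only values $p_0^+\le3/4$ and $p_2^+\le1/10$ during $[m,n)$. By \eqref{basic}, $U_2\le\frac34U_0+\frac1{10}U_2+C\Theta$ on $[m,n]$. For large $M$ this gives $U_2\le\frac9{10}U_0$. Since $Z_0\le4Z_{\pm1}$, (W2) yields $Z_2\le\e Z_1$ at time $n$.

Finally, $U_0-U_2\ge U_0/10$ and $a_0=o(U_0)$. So for large $M$, Lemma \ref{lem:small} gives $T_2(n)\le a_0(n)/50$. The same arguments apply on the left. As $U_1(m)=U_{-1}(m)$, \eqref{diff} shows that $|U_1-U_{-1}|\le a_0/10$ at time $n$. By (W2) this implies the first part of \eqref{boot}, and the induction is complete.

It remains to pass to probability one. There is nothing to prove if the walk localizes, so by Theorem \ref{thm:dich} we may assume that all the walks $X^y$ are recurrent. By ergodicity, almost surely there is a $y\ge0$ such that $X'=X^y$ satisfies $Z'_{z+1}\le Z'_z/10$ at all times and for all $z>y$. Fix $z>y$, and consider a time at which $X=X^0$ has made $i\ge1$ steps $z\to z+1$. By Corollary \ref{cor:order}(1),
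\[
 Z_{z+1}\le i+S_{z+1}(i)\le i+S'_{z+1}(i)\le\frac{i+F'_z(i)}{10}\le\frac{i+F_z(i)}{10}\le\frac{Z_z}{10}.
\]
The middle inequality is the property of $X'$ just before its $i$-th step $z+1\to z$. The negative half-line is symmetric.
\end{proof}

\subsection{Changing one clock}
Let $\tau_y(u)$ be the time of the $u$-th visit to $y$, and let $\lambda_y(u)$ be the number of left steps among the first $u$ departures from $y$. From here on, constants may depend on the realization and on the sites considered. By the law of the iterated logarithm and Azuma's inequality, almost surely
\begin{equation}\label{LIL}
 \Bigl|\sum_{r\le i}(\xi_r^\pm(y)-1)\Bigr|\le Ci^{2/3},\qquad
 \Bigl|\lambda_y(u)-\sum_{i\le u}p_y^-(\tau_y(i))\Bigr|\le Cu^{2/3}.
\end{equation}
The sequence $A_r^\pm(y)$ is non-decreasing and at least $r-1$. Summation by parts over dyadic ranges therefore gives
\begin{equation}\label{noise}
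 \sup_{j'>j}\Bigl|\sum_{j<r\le j'}(\xi^\pm_r(y)-1)\,g(A_r^\pm(y))\Bigr|\le Cj^{-1/4}.
\end{equation}

Given an event $G$, a \emph{$y$-pair in $G$} consists of two realizations in $G$, the second obtained from the first by strictly increasing $\xi_1^-(y)$. We denote the two walks by $X$ and $X'$. By Fubini's theorem, almost every realization in $G$ is the first member of a $y$-pair in $G$. We always remove null sets from $G$ beforehand, so that both walks have all the almost sure properties established so far.

For such a pair and any site $z$, set
\[
 D_j^-(z)=t_j'^-(z)-t_j^-(z),\qquad D_j^+(z)=t_j^+(z)-t_j'^+(z),\qquad \Delta_z(u)=\lambda_z(u)-\lambda'_z(u).
\]
By Lemma \ref{lem:order} and Corollary \ref{cor:order}, these are non-negative, $D_j^\pm(z)$ is non-decreasing in $j$, and $D^-_1(y)>0$.

\begin{lem}\label{lem:shift}
Suppose that both walks make infinitely many left steps from $z$, and let $k_j$ be the time of the $j$-th such step of $X$. Then
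\begin{equation}\label{sh1}
 D_j^-(z)\,w(Z_{z+1}(k_j))\le S_z'(j)-S_z(j)+C(1+S_z'(j))^{2/3}.
\end{equation}
If moreover $\liminf p_z^->0$ for $X$, then for large $u$ and $j=\lambda_z'(u)$,
\begin{equation}\label{sh2}
 \Delta_z(u)\ge c\,D_j^-(z)\,w(Z_{z+1}(k_j))-Cu^{2/3}.
\end{equation}
\end{lem}

\begin{proof}
Write $S=S_z(j)$ and $S'=S_z'(j)$. At the site $z$,
\[
 t'^+_{S'+1}\ge t_j'^-=t_j^-+D_j^-\ge t_S^++D_j^-\ge t'^+_S+D_j^-.
\]
For $i>S$ we have $A_i'^+\ge A^+_{S+1}=Z_{z+1}(k_j)$. Hence $D_j^-w(Z_{z+1}(k_j))\le\sum_{S<i\le S'+1}\xi_i^+$, and \eqref{LIL} gives \eqref{sh1}. Next, $\Delta_z(u)$ is the number of left steps of $X$ among its departures numbered $j+S+1,\dots,u$, and $u\ge j+S'$. By \eqref{LIL} this is at least $c(S'-S)-Cu^{2/3}$, which gives \eqref{sh2}.
\end{proof}

In the mirror image of this lemma, the roles of $X$ and $X'$ are exchanged as well.

\section{The localization set: nearly linear weights}\label{sec:proof}

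We now prove Theorem \ref{thm:main}. By Theorem \ref{thm:dich}, $R$ is a non-empty finite interval or all of $\Z$. Call a site $x\in R$ \emph{left-shielded} if $T_{x-2}=o(a_x)$, and \emph{right-shielded} if $T_{x+2}=o(a_x)$. We will find a site with both properties. The starting point plays no further role, so we relabel the sites when convenient.

\medskip
\textbf{Step 1: Propagation of shielding.}

\begin{lem}\label{lem:prop}
Suppose that $x$ is left-shielded.
\begin{enumerate}
\item We have $x+1\in R$ and $Z_{x-1}\le(1+o(1))Z_{x+1}$. In particular, $Z_x\le3Z_{x+1}$ eventually.
\item If $x+1$ is not left-shielded, then for each $\e\in(0,1)$ there is an $M$ such that, at all large times, $Z_{x+2}\ge\e Z_x$ implies $T_{x+2}\le Ma_{x+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $x=0$. By \eqref{diff}, $U_{-1}-U_1\le o(a_0)$. Suppose that $Z_{-1}\ge(1+\e)Z_1$ at a large time. Then $Z_0\le2Z_{-1}+1$, so (W2) gives $U_{-1}-U_1\ge c_\e a_0$, which is impossible. This proves (1). It follows that $T_{-2}=o(a_1)$.

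Suppose that the conclusion of (2) fails for some $\e$. Given a large $M$, choose a large time $m$ with $Z_2(m)\ge\e Z_0(m)$ and $T_2(m)>Ma_1(m)$. Let $n>m$ be such that $Z_2\ge\e Z_0/2$ on $[m,n)$. On this interval $p_1^+\ge c$, where $c>0$ depends only on $\e$. By \eqref{basic}, \eqref{diff} and (W5), for $m\le k<n$,
\begin{align*}
 U_1(k)-U_{-1}(k)&\ge Ma_1(m)+c\,(U_1(k)-U_1(m))-o(a_1(k))\\
 &\ge\tfrac M4a_1(k)+\tfrac c2(U_1(k)-U_1(m)).
\end{align*}
Lemma \ref{lem:small} now gives
\begin{equation}\label{incr}
 T_{-1}(n)-T_{-1}(m)\le C_\e e^{-M/8}a_1(n)+O(1).
\end{equation}
Assume that $Z_2(n)<\e Z_0(n)/2$. Then $Z_1(n)\le2Z_0(n)$, so $a_1(n)\le2a_0(n)$. By \eqref{diff}, the increase of $U_0-U_2$ over $[m,n]$ is at most that of $T_{-1}$ plus $O(1)$. Using (W2) at times $m$ and $n$, we obtain
\[
 \log(2/\e)\le\log(1/\e)+2C_\e e^{-M/8}+o(1)\qquad(m\to\infty).
\]
This is false for large $M$ and $m$. Therefore $Z_2\ge\e Z_0/2$ at all times after $m$, and \eqref{incr} holds for all $n>m$. As $M$ is arbitrary, $T_{-1}=o(a_1)$. So the site $1$ is left-shielded.
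\end{proof}

\begin{lem}\label{lem:wall}
Suppose that $x$ is left-shielded and $x+1$ is not. Put $q_j=p^+_{x+1}(\tau_{x+1}(j))$.
\begin{enumerate}
\item For each $\e>0$ there is an $M$ such that, for every $K>1$ and all large $z$,
\[
 \sum_{z\le j<Kz}q_j/j\le\e\log K+M.
\]
In particular, $q_j$ is not bounded away from zero.
\item $N_x\asymp Z_x\asymp Z_{x+1}\asymp n$.
\item $\sum_{r\le i}w(Z_{x+2}(2^r))\,g(2^r)=o(i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $x=0$. By Lemma \ref{lem:prop}(2) and \eqref{basic}, there is an $M$ such that $I_1^+\le Ma_1$ at every late visit to $1$ with $q_j>\e$. So the sum of $q_jg(j)$ over such visits with $z\le j<Kz$ is at most $(M+1)\ell(Kz)$. Since $1/j=g(j)/\ell(j)$ and $\ell(Kz)\sim\ell(z)$, part (1) follows after enlarging $M$.

Taking $\e=1/2$ and $K$ large, we get $\sum_{z\le j<Kz}(1-q_j)/j\ge1$ for large $z$. By \eqref{LIL}, $\lambda_1(\lceil Kz\rceil)\ge z/2$, so $N_0\ge cZ_1\ge cZ_0/3$ eventually. Lemma \ref{lem:screen} gives $Z_y=O(N_0)$ for each $y$, and then Proposition \ref{prop:tail} gives $n=O(N_0)$. This proves (2).

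Part (1) implies $\sum_{j\le z}q_j/j=o(\log z)$. By (2), the visits to $1$ numbered in $(Z_1(2^r),2Z_1(2^r)]$ occur before time $C2^r$. They therefore contribute at least $c\,w(Z_2(2^r))g(2^r)$ to this sum. Each visit is used for a bounded number of values of $r$, which proves (3).
\end{proof}

If $R$ is finite, then $\min R$ is left-shielded, because $T_{\min R-2}$ is bounded. If $R=\Z$, then all sufficiently negative sites are left-shielded. Indeed, by Proposition \ref{prop:tail}, $p_y^-\le1/50$ eventually for all sufficiently negative $y$. For such $y$, \eqref{basic} gives
\[
 U_{y-1}=T_{y-2}+T_y+O(1)\le(U_{y-1}+U_{y+1})/50+O(1).
\]
So $U_{y+1}-U_{y-1}\ge U_{y+1}/2$ eventually. Lemma \ref{lem:small}, with $c=1/4$ and $K$ arbitrary, gives $T_{y-1}=o(a_{y+1})$.

We may thus define $x_L\le\infty$ as the supremum of the sites $x\in R$ such that all of $R\cap(-\infty,x]$ is left-shielded. Define $x_R\ge-\infty$ symmetrically. If $x_L<x_R$, then both are finite, Lemma \ref{lem:wall} applies at $x_L$, and its mirror image applies at $x_R$. The next two steps exclude this case.

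\medskip
\textbf{Step 2: Exclusion of two separate groups.}

\begin{prop}\label{prop:valley}
$\P(x_R\ge x_L+2)=0$.
\end{prop}

\begin{proof}
Fix the values of $x_L$ and $x_R$, and suppose that the corresponding event $G$ has positive probability. Relabel so that $x_L=0$ and $x_R=b+1$. On $G$, the quantities $Z_0,Z_1,Z_b,Z_{b+1},N_0,N_b$ are all of order $n$. If $b=1$, then $p_1^+$ is bounded below, contrary to Lemma \ref{lem:wall}(1). So $b\ge2$.

\emph{(a) The sites in between are visited often.} We claim that almost surely on $G$,
\begin{equation}\label{heavy}
 Z_y(n)\ge n^{1-o(1)},\qquad 0\le y\le b+1.
\end{equation}
Let $1\le y<b$ and take a $y$-pair in $G$. Let $k$ and $k'$ be the times of the $j$-th left steps from $y$ of the two walks. Corollary \ref{cor:order}(2) gives $Z'_0(k')\le Z_0(k)$, so $k'\le Ck$. Put $v=Z'_b(k')+1$. The same corollary, applied at the $v$-th visits to $b$, gives
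\[
 1+S'_y(j)\le Z'_y(k')\le Z'_y(\tau'_b(v))\le Z_y(\tau_b(v))\le Z_y(Ck).
\]
Since $D_j^-(y)\ge D^-_1(y)>0$, \eqref{sh1} yields $Z_y(Ck)\ge c\,w(Z_{y+1}(k))$. For a suitable $C$ and large $n$, the walk $X$ passes from $b$ to $0$ during $[n,Cn]$, so this interval contains such a time $k$. Downward induction on $y$ proves \eqref{heavy}.

\emph{(b) The sums $\Sigma_y^\pm$ nearly agree.} Let $1\le y\le b$, and let $m_k$ be the term with index $k$ of $\Sigma_y^+-\Sigma_y^-$. Let $H_k\in\cF_k$ be the event that both edges at $y$ have resistance at most $k^{-1.9}$ at time $k$. The martingale $\sum_kk^{5/4}\mathbf 1_{H_k}m_k$ is bounded in $L^2$, so it converges. By \eqref{heavy}, $H_k$ holds for all large $k$. Summation by parts and \eqref{alt} show that, with $\sigma=\Sigma_1^-$,
\begin{equation}\label{common}
 \Sigma_y^\pm(n)=\sigma(n)+O(n^{-5/4}),\qquad 1\le y\le b.
\end{equation}
Also $\sigma(n)\le\sum_{k\ge n}g(ck)^2\le n^{-1+o(1)}$.

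\emph{(c) The gap between two walks.} Now take a $1$-pair in $G$. For a large time $k$ of $X'$, put
\[
 u=Z_1'(k),\qquad v=Z_b'(k),\qquad \kappa_1=\tau_1(u),\qquad \kappa_2=\tau_b(v+1).
\]
All four are of order $k$, and $\tau_1'(u)\le k<\tau'_b(v+1)$. Apply Corollary \ref{cor:order}(2) at the $(v+1)$-st visits to $b$ and at the $u$-th visits to $1$. It gives $\cE_1(\kappa_2)\ge u-\lambda_1'(u)$, $\kappa_1<\kappa_2$ and $\cD_b(\kappa_1)\le\lambda_b'(v)$. Consequently
\[
 \Delta_1(u)\le\cE_1(\kappa_2)-\cE_1(\kappa_1),\qquad\Delta_b(v)\le\cD_b(\kappa_2)-\cD_b(\kappa_1).
\]
Define $\Gamma(k)=\sigma(\kappa_1)-\sigma(\kappa_2)+k^{-5/4}$. Each step counted on the right contributes to $\Sigma_1^+$ or $\Sigma_b^-$ at least the resistance of its edge at time $\kappa_2$. So by \eqref{common},
\begin{equation}\label{Dup}
 \Delta_1(u)\le Cw(k)\,w(Z_2(Ck))\,\Gamma(k),\qquad\Delta_b(v)\le Cw(k)\,w(Z_{b-1}(Ck))\,\Gamma(k).
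\end{equation}

We now bound $\Gamma$ in terms of $\Delta$. Put $\delta_i=g(i)-g(i+1)\ge0$ and $A_j=A_j^-(1)$. If the $j$-th left step from $1$ is departure number $B_j$, its weight in $\Sigma_1^-$ is $g(A_j)g(B_j)=g(A_j)\sum_{i\ge B_j}\delta_i$. Using $A_j'\le A_j$, we find
\begin{align*}
 \Sigma_1^-(\kappa_1+1)&=\sum_{i>u}\delta_i\sum_{\lambda_1(u)<j\le\lambda_1(i)}g(A_j),&
 \Sigma_1'^-(k+1)&\ge\sum_{i>u}\delta_i\sum_{\lambda'_1(u)<j\le\lambda'_1(i)}g(A_j).
\end{align*}
Since $\lambda_1'\le\lambda_1$, $A_j\ge j-1$ and $\lambda'_1(i)\asymp i$, subtraction gives the first of the inequalities
\begin{align*}
 \Sigma_1^-(\kappa_1+1)-\Sigma_1'^-(k+1)&\le C\sum_{i>u}\delta_i\,g(i)\,\Delta_1(i),\\
 \Sigma_b'^+(k+1)-\Sigma_b^+(\kappa_2)&\le C\sum_{i>v}\delta_i\,g(i)\,\Delta_b(i).
\end{align*}
The second is its mirror image. Add them and use \eqref{common} for both walks. Then bound $\Delta_1(i)$ and $\Delta_b(i)$ by \eqref{Dup}, applied at the times $\tau_1'(i)>k$ and $\tau_b'(i)>k$ respectively. The result is
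\begin{equation}\label{gron}
 \Gamma(k)\le Ck^{-5/4}+\sum_{l>k}\mu_l\,\Gamma(l),
\end{equation}
where
\[
 \mu_l=C\ind{X'_l=1}\,\delta_{Z'_1(l)}\,w(Z_2(Cl))+C\ind{X'_l=b}\,\delta_{Z'_b(l)}\,w(Z_{b-1}(Cl)).
\]

\emph{(d) The contradiction.} The $\delta_i$ telescope, so
\[
 \sum_{2^r\le l<2^{r+1}}\mu_l\le Cg(2^r)\bigl(w(Z_2(C2^r))+w(Z_{b-1}(C2^r))\bigr)\le C.
\]
By Lemma \ref{lem:wall}(3) and its mirror image, $\Pi_k:=\prod_{l\le k}(1+\mu_l)=k^{o(1)}$. Let $\Phi(k)$ denote the sum in \eqref{gron}. Then
\[
 \Pi_{k-1}\Phi(k-1)\le\Pi_k\Phi(k)+C\Pi_k\mu_kk^{-5/4}.
\]
Moreover $\Pi_k\Phi(k)\to0$, because $\Gamma(l)\le l^{-1+o(1)}$. Summing from $k+1$ to infinity gives $\Phi(k)\le k^{-5/4+o(1)}$. By \eqref{gron} and \eqref{Dup}, $\Delta_1(u)\le u^{3/4+o(1)}$.

On the other hand, $\liminf p_1^->0$ since $Z_0\asymp n$. Also $\lambda_1'(u)\asymp u$ and $D_1^-(1)>0$. So \eqref{sh2} and \eqref{heavy} give $\Delta_1(u)\ge u^{1-o(1)}$, a contradiction.
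\end{proof}

\medskip
\textbf{Step 3: Exclusion of the two-site profile.}

\begin{prop}\label{prop:two}
$\P(x_R=x_L+1)=0$.
\end{prop}

\begin{proof}
Fix the value of $x_L$, suppose that the corresponding event $G$ has positive probability, and relabel so that $x_L=0$ and $x_R=1$. On $G$ we have $Z_0\asymp Z_1\asymp n$. By shielding and \eqref{diff},
\begin{equation}\label{four}
 U_1-U_{-1}=T_2+o(\ell(n)),\qquad U_0-U_2=T_{-1}+o(\ell(n)).
\end{equation}

\emph{(a) The profile on $G$.} Suppose that $T_{-1}(n)\le M\ell(n)$ for arbitrarily large $n$. Fix $K$. For such $n$, \eqref{four} and (W2) give $Z_2\ge e^{-3M}Z_0$ at all visits to $1$ numbered between $Z_1(n)/K$ and $Z_1(n)$. For large $K$ this contradicts Lemma \ref{lem:wall}(1). Hence $T_{-1}/\ell(n)\to\infty$, and symmetrically $T_2/\ell(n)\to\infty$.

By \eqref{four}, $Z_{-1}$ and $Z_2$ are $o(n)$. Therefore $p_0^-\to0$, $p_1^+\to0$ and $Z_0\sim Z_1\sim N_0/2$. By \eqref{basic}, $T_{-1}$ and $T_2$ are $o(W(n))$. So \eqref{four} and (W4) show that $Z_{-1}$ and $Z_2$ are at least $n^{1-o(1)}$.

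Let $n_i$ be the first time at which $N_0=2^{i+1}$, and define
\begin{gather*}
 \ell_i=\ell(2^i),\qquad\alpha_i=w(Z_{-1}(n_i))\,g(2^i),\qquad\beta_i=w(Z_2(n_i))\,g(2^i),\\
 P_i=\sum_{r\le i}\alpha_r\ell_r,\qquad Q_i=\sum_{r\le i}\beta_r\ell_r.
\end{gather*}
Then $\alpha_i,\beta_i\to0$ and $\alpha_i,\beta_i\ge2^{-o(i)}$. During $[n_i,n_{i+1}]$ we have $c\beta_i\le p_1^+\le C\beta_{i+1}$, and $U_1$ increases by an amount of order $\ell_i$. Since $\beta_i\ell_i=o(T_2(n_i))$, \eqref{basic} gives $T_2(n_i)\asymp Q_i$. Symmetrically $T_{-1}(n_i)\asymp P_i$. In particular $P_i/\ell_i\to\infty$, $Q_i/\ell_i\to\infty$, $P_{i+1}\sim P_i$ and $Q_{i+1}\sim Q_i$.

\emph{(b) We have $P_i\asymp Q_i$.} Let $K$ be large. If $i$ is large and $Q_i\ge KP_i$, then \eqref{four} gives $U_2-U_{-1}\ge cQ_i$ at time $n_i$. So $\alpha_i\le C\beta_ie^{-cQ_i/\ell_i}$ by (W3). If $Q_i\ge KP_i$ for all $m\le i\le j$, with $m$ large, it follows that
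\[
 P_j-P_m\le C\sum_{m<i\le j}e^{-cQ_i/\ell_j}(Q_i-Q_{i-1})\le C\ell_j\le P_j/4,
\]
and hence $P_{j+1}\le2P_m$. Suppose that $Q_m\ge2KP_m$ for some large $m$. Then by induction $Q_j\ge KP_j$ and $P_j\le2P_m$ for all $j\ge m$, which is absurd. Thus $Q_i=O(P_i)$, and symmetrically $P_i=O(Q_i)$.

\emph{(c) Amplification.} Take a $1$-pair in $G$, and put $d_i^+=D^+_{2^i}(0)$ and $d_i^-=D^-_{2^i}(1)$. By \eqref{noise},
\[
 d^+_{i+3}-d_i^+=\sum_u(g(u)-g(u+1))\,\#\{2^i<r\le2^{i+3}:A_r^+(0)\le u<A_r'^+(0)\}+O(2^{-i/4}).
\]
For $2^{i+1}\le u<2^{i+2}$ and large $i$, the cardinality equals $\Delta_1(u)$. This follows from \eqref{A}, because $\lambda_1(u)\sim\lambda_1'(u)\sim u$. For these $u$, \eqref{sh2} gives $\Delta_1(u)\ge c\,d_i^-w(Z_2(n_i))-Cu^{2/3}$. Together with the mirror image, this yields
\[
 d^+_{i+3}-d_i^+\ge c\beta_id_i^--C2^{-i/4},\qquad d^-_{i+3}-d_i^-\ge c\alpha_i'd_i^+-C2^{-i/4}.
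\]
Since $d_i^-\ge D_1^-(1)>0$ and $\beta_i\ge2^{-o(i)}$, the first error term is negligible. Hence $d_i^+$ is eventually bounded below, and the second error term is negligible too. Summing, we get for large $i_0$ and all $j\ge i_0$,
\begin{equation}\label{amp}
 d^+_{j+3}\ge c\sum_{i=i_0}^j\frac{d_i^-}{\ell_i}(Q_i-Q_{i-1}),\qquad
 d^-_{j+3}\ge c\sum_{i=i_0}^j\frac{d_i^+}{\ell_i}(P'_i-P'_{i-1}),
\end{equation}
with $c$ independent of $i_0$.

Choose $i_0$ so that $d^\pm_{i_0}>0$ and $c\min(P'_i,Q_i)/\ell_i\ge2$ for $i\ge i_0$. Choose $i_1\ge i_0+3$ so that $Q_j-Q_{i_0}\ge Q_{j+3}/2$ and $P'_j-P'_{i_0}\ge P'_{j+3}/2$ whenever $j+3>i_1$. For some $\kappa>0$ the inequalities
\[
 d_i^+\ge\kappa Q_i,\qquad d_i^-\ge\kappa P_i'
\]
hold for $i_0\le i\le i_1$. By \eqref{amp} and induction they hold for all $i\ge i_0$. Insert them into \eqref{amp} once more. Since $P_i'/\ell_i$ and $Q_i/\ell_i$ tend to infinity, we obtain
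\begin{equation}\label{big}
 Q_i=o(d_i^+),\qquad P_i'=o(d_i^-).
\end{equation}

\emph{(d) The contradiction.} By \eqref{noise} and \eqref{basic}, $t^+_{2^i}(0)=T_0(n_i)+O(1)$. Also $T_0=U_1-T_2+O(1)$ and $U_1(n_i)=W(2^i)+o(\ell_i)$. The same holds for $X'$, so
\[
 d_i^+=T_2'(n_i')-T_2(n_i)+o(\ell_i)\le CQ_i'.
\]
Symmetrically $d_i^-\le CP_i$. Now \eqref{big} gives $Q_i=o(Q_i')$ and $P_i'=o(P_i)$. This is incompatible with $P_i\asymp Q_i$ and $P'_i\asymp Q'_i$.
\end{proof}

\medskip
\textbf{Step 4: The profile and the length of the tails.}
We have shown that $x_R\le x_L$ almost surely. Choose $x_*\in R$ between them and relabel it as $0$. Then all sites of $R$ with $y\ge0$ are right-shielded, and all those with $y\le0$ are left-shielded. By symmetry it suffices to study the right side.

Lemma \ref{lem:prop}(1) and its mirror image give $Z_1\sim Z_{-1}$, so $T_1\sim U_0/2$ by \eqref{basic}. They also give, at large times,
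\begin{equation}\label{dom}
 Z_y\le3Z_{y-1},\qquad p_y^-\ge1/3,\qquad T_{y-1}\ge U_y/4\qquad(y\in R,\ y\ge0).
\end{equation}
For $y\in R$ with $y\ge1$, it follows from \eqref{diff} and \eqref{dom} that
\[
 U_{y-1}-U_{y+1}=T_{y-2}-T_{y+2}+O(1)\ge U_{y-1}/4-o(a_y)\ge U_{y-1}/5.
\]
Hence $Z_{y+1}=o(Z_{y-1})$ and $p_y^+\to0$. By \eqref{basic},
\begin{equation}\label{UT}
 U_y\sim T_{y-1}\qquad(y\in R,\ y\ge1).
\end{equation}
In particular $Z_y=o(Z_0)$ for each $|y|\ge2$. By Proposition \ref{prop:tail}, the total time spent outside $\{-1,0,1\}$ is $o(Z_0)$. The walk alternates between even and odd sites and $Z_1\sim Z_{-1}$, so the frequencies converge to $(\frac14,\frac12,\frac14)$.

To find $r_+=\sup R$ we need one more martingale decomposition.

\begin{lem}\label{lem:Ty}
For $y\in R$ with $y\ge2$,
\[
 T_y(n)=\sum_{k<n}\ind{X_k=0}\,(1+o(1))\,f(U_y(k))\,g(Z_0(k))^2+O(1),
\]
where $o(1)$ refers to $k\to\infty$.
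\end{lem}

\begin{proof}
Put $h=w(Z_y)=f(U_y)$ and $c_x=w(Z_x)w(Z_{x+1})$. By \eqref{dom}, $h\le Cw(Z_x)$ for $-1\le x\le y$. For $0\le x<y$, let $J_x^+$ and $J_x^-$ be the sums of $h/c_x$ over the steps $x\to x+1$ and $x+1\to x$ made so far.

The sequences $h$ and $c_x$ are non-decreasing and $h^2\le Cc_x$. So the total variation of $h/c_x$ is at most a constant times that of $1/h$ plus that of $c_x^{-1/2}$, and is finite. Since crossings alternate, $J_x^+-J_x^-$ is bounded.

For $1\le x<y$, the process $J_x^+-J_{x-1}^-$ is a martingale. It moves only at visits to $x$, and its possible increments are at most $Cg(Z_x)$. Its conditional variances are thus summable, and it converges. For the same reason, $J_0^+$ differs by $O(1)$ from its compensator
\[
 \sum_{k<n}\ind{X_k=0}\frac{h\,g(Z_0)}{w(Z_{-1})+w(Z_1)}.
\]
Finally, $J^-_{y-1}=Y_y^-=T_y+O(1)$ and $w(Z_{-1})+w(Z_1)\sim w(Z_0)$.
\end{proof}

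Fix $\eta$ and write $\gamma_j=\gamma_{\eta,j}$. By induction $\gamma_j(t)\le t$. The change of variable $u=W(z)$ gives
\begin{equation}\label{gam}
 \gamma_{j+1}(U_0)=\int_0^{Z_0}f(\gamma_j(W(z)))\,g(z)^2\,dz.
\end{equation}
Up to constant factors and a bounded error, this equals the corresponding sum over the visits to $0$.

Let $\eta>1/2$. Suppose that $\gamma_j$ is unbounded and $\limsup T_j/\gamma_j(U_0)<1$, as is the case for $j=1$. If $j+1\notin R$, then $r_+\le j<i_\eta$. Otherwise \eqref{UT} and (W2) give $f(U_{j+1})=o(f(\gamma_j(U_0)))$. By Lemma \ref{lem:Ty} and \eqref{gam},
\[
 T_{j+1}\le o(\gamma_{j+1}(U_0))+O(1).
\]
If $\gamma_{j+1}$ is unbounded, our hypothesis holds for $j+1$. If it is bounded, then so is $T_{j+1}$, and $j+2\notin R$ by \eqref{dom}. By induction $r_+\le i_\eta$.

Let $\eta<1/2$. Suppose that $\gamma_j$ is unbounded and $\liminf T_j/\gamma_j(U_0)>1$, as is the case for $j=1$. Then $U_{j+1}\ge T_j-O(1)\to\infty$, so $j+1\in R$. By (W2), $f(\gamma_j(U_0))=o(f(U_{j+1}))$. If $\gamma_{j+1}$ is unbounded, Lemma \ref{lem:Ty} and \eqref{gam} give $T_{j+1}/\gamma_{j+1}(U_0)\to\infty$, so our hypothesis holds for $j+1$. By induction $r_+\ge i_\eta$.

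Letting $\eta\to1/2$ from either side gives $i_-\le r_+\le i_+$. The same holds for $r_-$, and Theorem \ref{thm:main} is proved. \qed

\section{Critical weights}\label{sec:crit}

When $i_-=i_+$, Theorem \ref{thm:main} determines $R$ up to translation. For the exceptional weights with $i_+=i_-+1$, it shows that
\[
 |R|\in\{2i_-+1,\ 2i_-+2,\ 2i_-+3\}
\]
almost surely, as conjectured in \cite{BSS}. It does not say which of these values occur. Step 4 uses only the relation $T_1\sim U_0/2$, and for such weights the convergence of the last integral depends on the correction to this relation.

It is asked in \cite{BSS} whether $|R|$ can be an even number larger than four. Under Assumption \ref{asm}, our result shows that this would require $i_-\ne i_+$ and tails of different lengths on the two sides of $x_*$. We do not know whether that can happen.

\end{document}
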